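\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}

\title[Solitons: the optimal rate]{Soliton profiles: The Optimal Rate for\\
Classical Schemes and Deep Operator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how accurately the solitary-wave profiles of the one-dimensional nonlinear Schr\"odinger, Klein--Gordon and generalized KdV equations can be represented by $n$ basis functions when the frequency and the power of the nonlinearity both vary. The optimal error is $\exp(-(\pi^2/2+o(1))\,n/\log n)$. The lower bound holds for all parameters outside a set of vanishing measure. It applies to every Deep Operator Network with $n$ trunk functions, regardless of depth or training. A fully discrete Petviashvili scheme on a mapped grid attains the bound, with $O(n\log n)$ operations per step and a mesh-independent local contraction factor. By contrast, the usual uniform-grid scheme converges at best root-exponentially. The upper bound extends to radial ground states in every dimension.
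\end{abstract}

\maketitle

\section{Introduction}

Solitary waves are the basic coherent structures of the dispersive models used in optics, plasmas and fluids, and a study of their stability or interaction usually starts by computing their profiles. Three standard focusing models are
\begin{align*}
iu_t+u_{xx}+\gamma|u|^{p-1}u&=0, &&\text{(NLS)}\\
u_t+(u_{xx}+\gamma|u|^p)_x&=0, &&\text{(gKdV)}\\
u_{tt}-u_{xx}+bu-\gamma|u|^{p-1}u&=0, &&\text{(NLKG)}
\end{align*}
where $b,\gamma>0$ and $p>1$. The substitutions $u=e^{ibt}Q(x)$, $u=Q(x-bt)$ and $u=Q(x)$, respectively, with $Q$ positive, even and localized, all lead to
\begin{equation}\label{ODE}
Q''=bQ-\gamma Q^p,\qquad Q'(0)=0,\quad Q(\infty)=0 .
\end{equation}

\subsection{Exact profiles and approximation framework}
The positive solution of \eqref{ODE} is
\begin{equation}\label{Qexact}
Q(x)=A\sech^s(\beta x),\qquad s=\frac2{p-1},\quad \beta=\frac{\sqrt b}{s},\quad
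A=\Big(\frac{b(p+1)}{2\gamma}\Big)^{\frac1{p-1}} .
\end{equation}
We let $(b,\gamma,p)$ range over an arbitrary box
\[
\cP=[b_0,b_1]\times[\gamma_0,\gamma_1]\times[p_0,p_1],\qquad
0<b_0<b_1,\quad 0<\gamma_0\le\gamma_1,\quad 1<p_0<p_1 .
\]

Haight, Roudenko and Wang \cite{HRW} used \eqref{ODE} to compare classical solvers with physics-informed neural networks (PINNs) and with learned approximations of the map $(b,\gamma,p)\mapsto Q$. In their experiments the best solver was Petviashvili's iteration \cite{Pet} on a uniform Fourier grid, and the better operator network was the Deep Operator Network (DeepONet) \cite{Lu}. The improved neural solvers of \cite{HRR} also remain less accurate than Petviashvili's method. Such comparisons leave open what a perfectly trained network could achieve, and whether the classical scheme is itself optimal.

Both the Fourier scheme and a DeepONet return an element of a linear space that does not depend on the parameters. Their accuracy in a norm $\mathcal X$ is therefore limited by the \emph{Kolmogorov width}
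\[
d_n(\mathcal X)=\inf_{\dim V\le n}\ \sup_{\cP}\ \dist_{\mathcal X}(Q,V).
\]
For DeepONets this kind of obstruction was identified in \cite{LMK}. Analytic dependence on two parameters gives the standard bound $d_n\le Ce^{-c\sqrt n}$; see \cite{BC} for parametric elliptic problems. Lower bounds are known for nonsmooth transport and wave families, see \cite{GU} and the references therein.

Faster approximation on the line is obtained by a $\sinh$ change of variable, which was applied to Fourier methods by Weideman and Cloot \cite{WC}; see also \cite{Boyd}. The closest rigorous results are those of Sugihara \cite{Sug}, who proved the rate $e^{-cn/\log n}$ for double exponential sinc approximation and its near optimality on balls of weighted Hardy spaces, and of Gaudreau, Slevinsky and Safouhi \cite{GSS}, who obtained this rate for linear Sturm--Liouville problems. Optimality on an infinite-dimensional ball gives no lower bound for the profiles \eqref{Qexact}, which form a two-dimensional surface up to amplitude. A basis trained on this surface might be expected to do much better than a general-purpose one.

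The goal of this paper is to show that \emph{such training cannot improve even the leading constant in the exponent}. Write
\[
E_n(\kappa)=\exp(-\kappa n/\log n).
\]

\begin{theorem}\label{T:main}
\textup{(i)} Let $\kappa<\pi^2/2$. For large $n$, the collocation scheme \eqref{colloc}, which has $n$ unknowns and uses one grid for all of $\cP$, has a solution whose $H^1(0,\infty)$ error is at most $E_n(\kappa)$, throughout $\cP$.

\textup{(ii)} Let $\kappa>\pi^2/2$, and let $V_n\subset L^2(0,n)$ be any linear spaces with $\dim V_n\le n$. Then the Lebesgue measure of
\[
\big\{(b,p)\in[b_0,b_1]\times[p_0,p_1]:\ \dist_{L^2(0,n)}(Q,V_n)\le E_n(\kappa)\text{ for some }\gamma\in[\gamma_0,\gamma_1]\big\}
\]
tends to zero as $n\to\infty$.

Consequently, for $\mathcal X=L^2$, $L^\infty$ or $H^1$ on $(0,\infty)$,
\begin{equation}\label{width}
d_n(\mathcal X)=\exp\Big(-\Big(\frac{\pi^2}2+o(1)\Big)\frac n{\log n}\Big).
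\end{equation}
\end{theorem}

To deduce \eqref{width} from (i) and (ii), note that a power of $n$ can be absorbed by an arbitrarily small change of $\kappa$. We use this repeatedly. The constant $\pi^2/2$ does not depend on the box, however small the box is.

The main new step is (ii). For (i) we combine known tools: the $\sinh$ map, the symmetrizing substitution of \cite{EJL}, finite difference preconditioning \cite{Ors}, and the linearization of Petviashvili's map due to Pelinovsky and Stepanyants \cite{PS}. What we add there is a mesh-uniform analysis of the nonlinear, fully discrete iteration. Table \ref{tab} summarizes the outcome. All results are analytical, and no simulations are reported.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Representation & Number of unknowns & Result\\
\midrule
Uniform Fourier grid & at least $\frac{p-1}{\pi^2}\,T^2$ & Proposition \ref{P:uniform}\\[2pt]
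Any fixed basis, any DeepONet trunk & at least $\frac2{\pi^2}\,T\log T$ & Theorem \ref{T:main}(ii)\\[2pt]
Mapped Petviashvili scheme & $\frac2{\pi^2}\,T\log T$ & Theorem \ref{T:alg}\\
\bottomrule
\end{tabular}
\smallskip
\caption{Unknowns needed for accuracy $e^{-T}$ on $\cP$, up to factors $1+o(1)$ as $T\to\infty$.}
\label{tab}
\end{table}

Section 2 treats the classical schemes, proves part (i) and extends the upper bound to higher dimensions. Section 3 proves part (ii) and applies it to operator learning. Section 4 discusses the scope of the results. An oscillatory integral is evaluated in the Appendix.

\section{Classical methods}

\subsection{Set up of the mapped Petviashvili method}
Fix $0<c\le\pi/(2\max_{\cP}\beta)$ and put
\[
x=\psi(t)=c\sinh t,\qquad u(\psi(t))=\psi'(t)^{1/2}v(t).
\]
Under this substitution $Q$ corresponds to an even solution $v_*$ of
\begin{equation}\label{mapped}
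-v''+Wv=N(v),\qquad W=b\psi'^2+\tfrac14-\tfrac34\sech^2t,\qquad
N(v)=\gamma\psi'^{\frac{p+3}2}|v|^{p-1}v .
\end{equation}
An integration by parts gives
\begin{equation}\label{energy}
\|u\|_b^2:=\int_0^\infty(u_x^2+bu^2)\,dx=\int_0^\infty(v'^2+Wv^2)\,dt .
\end{equation}

Let $\Lambda=\log n$, $h=\Lambda/n$ and $t_j=(j-\frac12)h$ for $1\le j\le n$. We identify a vector of nodal values with its interpolant in
\[
\cT_n=\operatorname{span}\{\cos(k\pi t/\Lambda):0\le k<n\}.
\]
On this space $\langle v,w\rangle:=h\sum_jv(t_j)w(t_j)$ equals $\int_0^\Lambda vw\,dt$. Products and powers inside $\langle\cdot,\cdot\rangle$ are taken at the nodes. The scheme is
\begin{equation}\label{colloc}
L_nv=N(v)\ \text{ at }t_1,\dots,t_n,\qquad (L_nv)(t_j):=-v''(t_j)+W(t_j)v(t_j).
\end{equation}
Its output $R_nv$ is defined by $R_nv(\psi(t))=\psi'(t)^{1/2}v(t)$ for $0\le t\le\Lambda$, and is extended continuously by a multiple of $e^{-x}$. The range of $R_n$ has dimension $n$ and is the same for all parameters in $\cP$. No value of the exact solution enters the scheme.

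The operator $L_n$ is symmetric. We show below that it is positive for large $n$, and we write $(v,w)_*=\langle L_nv,w\rangle$ and $\|v\|_*^2=(v,v)_*$. Let $\Delta_h$ be the three-point Laplacian with $v_0=v_1$ and $v_{n+1}=v_n$. The preconditioner is the tridiagonal matrix $M=-\Delta_h+\operatorname{diag}(\psi'(t_j)^2)$.

\begin{algorithm}[h]
\caption{Mapped Petviashvili method for $Q''=bQ-\gamma Q^p$}\label{alg}
\begin{algorithmic}[1]
\State Choose $v^{(0)}\in\cT_n$ and a number $m$ of inner steps.
\For{$k=0,1,2,\dots$}
\State Set $S=\langle L_nv^{(k)},v^{(k)}\rangle/\langle N(v^{(k)}),v^{(k)}\rangle$.
\State Starting from $w=v^{(k)}$, apply $m$ conjugate gradient steps, preconditioned by $M$, to
\[
L_nw=S^{p/(p-1)}N(v^{(k)}).
\]
\State Set $v^{(k+1)}=w$.
\EndFor
\State Return $R_nv^{(k)}$.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence of the mapped method}
The following theorem contains Theorem \ref{T:main}(i).

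\begin{theorem}\label{T:alg}
Let $\kappa<\pi^2/2$ and $\theta=\frac{p+1}{3p-1}$, and let $\sigma>0$ satisfy $\theta+\sigma<1$ on $\cP$. There are constants $r,C>0$ and $m$ such that, for all large $n$ and all parameters in $\cP$, the system \eqref{colloc} has a solution $\bar v$ with $\|R_n\bar v-Q\|_{H^1}\le E_n(\kappa)$. If $\|v^{(0)}-\bar v\|_*\le r$, then the iterates of Algorithm \ref{alg} satisfy
\[
\|v^{(k)}-\bar v\|_*\le r(\theta+\sigma)^k,\qquad
\|R_nv^{(k)}-Q\|_{H^1}\le E_n(\kappa)+Cn(\theta+\sigma)^k .
\]
Each iteration costs $O(n\log n)$ operations.
\end{theorem}

We begin with a standard approximation estimate, cf.\ \cite{Sug}.

\begin{lemma}\label{L:approx}
Let $f$ be even, real on $\R$ and holomorphic in $|\Im t|<\pi/2$. Suppose that for each $\alpha<\pi/2$ there are $C_\alpha,c_\alpha>0$ with $|f(t)|\le C_\alpha\exp(-c_\alpha e^{|\Re t|})$ on $|\Im t|\le\alpha$. Then there are $g_n\in\cT_n$ such that $\|f-g_n\|_{C^2[0,\Lambda]}\le E_n(\kappa)$ for each $\kappa<\pi^2/2$ and all large $n$.
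\end{lemma}

\begin{proof}
By Cauchy's estimates and $e^\Lambda=n$, the periodization $\sum_{l\in\mathbb Z}f(t+2l\Lambda)$ differs from $f$ by $O(e^{-c'n})$ in $C^2[0,\Lambda]$, for some $c'>0$. Its Fourier coefficients are $\hat f(k\pi/\Lambda)/(2\Lambda)$, and shifting the contour gives $|\hat f(\xi)|\le Ce^{-\alpha|\xi|}$. Discarding the modes $|k|\ge n$ therefore produces a $C^2$ error $O(n^3e^{-\alpha\pi n/\Lambda})$. Take $\alpha>\kappa/\pi$.
\end{proof}

The lemma applies to $v_*$, uniformly on $\cP$. Indeed, $Q$ is holomorphic off the two rays $\{x\in i\R:|\beta x|\ge\pi/2\}$, and $|Q(x)|\le Ce^{-\sqrt b|\Re x|}$ for $|\Re x|\ge1$. In the strip we have $\Re\psi'>0$ and $\Re\psi(t)=c\sinh(\Re t)\cos(\Im t)$, and $\psi$ avoids the rays by the choice of $c$. Let $g=g_n$ denote the resulting approximation of $v_*$, and set
\[
[v]^2=\int_0^\Lambda v'^2\,dt+\langle\psi'^2v,v\rangle,\qquad
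B_n(v)=\langle N'(g)v,v\rangle-p\,\frac{\langle N(g),v\rangle^2}{\langle N(g),g\rangle}.
\]

\begin{lemma}\label{L:stab}
For large $n$, uniformly on $\cP$ and in $v\in\cT_n$,
\begin{enumerate}
\item[(a)] $C^{-1}[v]^2\le\langle L_nv,v\rangle\le C[v]^2$;
\item[(b)] $\max_j\psi'(t_j)^{1/2}|v(t_j)|\le C[v]$;
\item[(c)] $0\le B_n(v)\le(\theta+o(1))\|v\|_*^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The upper bound follows from $\psi'\ge c$. For the lower bound, take any sequence $n\to\infty$, with convergent parameters, and any $w_n\in\cT_n$ with $[w_n]=1$. The $w_n$ are bounded in $H^1(0,\Lambda)$, hence uniformly bounded. Along a subsequence they converge to some $v$, weakly in $H^1_{\rm loc}$ and locally uniformly. Let $u$ correspond to $v$.

The term $\langle\sech^2t\,w_n,w_n\rangle$ converges to $\int_0^\infty v^2\sech^2t\,dt$. The remaining terms of $\langle L_nw_n,w_n\rangle$ are nonnegative and lower semicontinuous on every bounded interval. By \eqref{energy},
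\begin{equation}\label{lsc}
\liminf\,\langle L_nw_n,w_n\rangle\ge\|u\|_b^2 .
\end{equation}
If $u=0$, the negative term tends to zero, and the lower limit is at least $\min(1,b_0)$. Thus the lower limit is positive in both cases, which proves (a).

(b) Put $\ell=1/\psi'(t_j)\le1/c$. At least $\ell/h$ nodes $t_i$ lie within distance $\ell$ of $t_j$. At each of them $\psi'(t_i)\ge C^{-1}/\ell$ and $v(t_j)^2\le2v(t_i)^2+2\ell\int v'^2$. Average over these nodes and divide by $\ell$.

(c) The lower bound is the Cauchy--Schwarz inequality. Along a sequence as in (a), Lemma \ref{L:approx} and the rapid decay of $v_*$ give
\[
B_n(w_n)\to B(u):=p\gamma\bigg(\int Q^{p-1}u^2-\frac{(\int Q^pu)^2}{\int Q^{p+1}}\bigg).
\]
Consider $K=(b-\partial_x^2)^{-1}p\gamma Q^{p-1}$ on even functions with the norm $\|\cdot\|_b$. It is compact, positive and self-adjoint, and $KQ=pQ$. The form $B$ is that of $K-p\Pi$, where $\Pi$ is the orthogonal projection onto $Q$.

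In the variable $\xi=\beta x$, the equation $Ku=\lambda u$ reads
\[
-u_{\xi\xi}-\lambda^{-1}ps(s+1)\sech^2\xi\;u=-s^2u .
\]
This P\"oschl--Teller equation has a nonzero $L^2$ solution exactly when $\lambda^{-1}ps(s+1)=(s+k)(s+k+1)$ for an integer $k\ge0$. The solution is then unique up to a factor and has the parity of $k$ \cite[\S23]{LL}. Since $ps=s+2$, the largest even eigenvalue after $p$ is $(s+1)/(s+3)=\theta$, cf.\ \cite{PS}. Hence $B(u)\le\theta\|u\|_b^2$. Together with \eqref{lsc} and (a), this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:alg}]
Put $G(v)=L_n^{-1}N(v)$. With exact linear solves, one step of the algorithm is
\[
\Phi(v)=\bigg(\frac{\|v\|_*^2}{(G(v),v)_*}\bigg)^{\frac p{p-1}}G(v).
\]
The derivative $G'(v)$ is self-adjoint for $(\cdot,\cdot)_*$, with quadratic form
$w\mapsto p\gamma\langle\psi'^2|\psi'^{1/2}v|^{p-1}w,w\rangle$.
By Lemma \ref{L:stab}(a),(b), $G'$ is bounded and uniformly continuous on bounded sets, uniformly in $n$ and on $\cP$.

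Fix $\kappa<\kappa'<\pi^2/2$. The coefficients in \eqref{mapped} are bounded by powers of $n$ on $[0,\Lambda]$. Lemmas \ref{L:approx} and \ref{L:stab}(a) therefore give
\[
\|G(g)-g\|_*\le E_n(\kappa'),\qquad \|g\|_*^2=\gamma\int_0^\infty Q^{p+1}\,dx+o(1).
\]
It follows that $\|\Phi(g)-g\|_*\le CE_n(\kappa')$, and that $\Phi'$ has a uniform modulus of continuity on a ball of fixed radius about $g$. The derivative of $(G(v),v)_*$ in the direction $w$ is $(p+1)(G(v),w)_*$, so
\[
\Phi'(g)w=G'(g)w-p\,\frac{(G(g),w)_*}{(G(g),g)_*}\,G(g)+o(1)\|w\|_* .
\]
The main part is self-adjoint with quadratic form $B_n$. By Lemma \ref{L:stab}(c), there is a fixed $r>0$ such that $\|\Phi'\|_*\le\theta+\sigma/2$ on the ball $\|v-g\|_*\le2r$.

For large $n$, the map $\Phi$ sends this ball into itself. It has a fixed point $\bar v$ with $\|\bar v-g\|_*\le CE_n(\kappa')$. Pairing $\bar v=\Phi(\bar v)$ with $\bar v$ gives $S=S^{p/(p-1)}$. Thus $S=1$, and $\bar v$ solves \eqref{colloc}. Since $c\le\psi'\le cn$ on $[0,\Lambda]$, and $\psi(\Lambda)\sim cn/2$,
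\[
\|R_nv\|_{H^1}\le Cn\|v\|_*,\qquad \|R_ng-Q\|_{H^1}\le CnE_n(\kappa').
\]
This gives the error bound for $\bar v$.

It remains to treat the inner iteration. The $k$-th cosine is an eigenvector of $-\Delta_h$ with eigenvalue $4h^{-2}\sin^2(k\pi h/(2\Lambda))$. Hence $\frac4{\pi^2}[v]^2\le\langle Mv,v\rangle\le[v]^2$, and $M^{-1}L_n$ has bounded condition number. Suppose $\|v-\bar v\|_*\le r$. A fixed number $m$ of conjugate gradient steps from $v$ produces $w$ with
\[
\|w-\Phi(v)\|_*\le\tfrac\sigma4\|v-\Phi(v)\|_*\le\tfrac\sigma2\|v-\bar v\|_* .
\]
Therefore $\|w-\bar v\|_*\le(\theta+\sigma)\|v-\bar v\|_*$. Each inner step requires two fast cosine transforms and a tridiagonal solve.
\end{proof}

\subsection{Comparison with the uniform grid}
The scheme of \cite{HRW} uses cosines in $x$ on a truncated interval. The balance between truncation and resolution for such schemes is well known \cite{Boyd}. Here it takes the following form.

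\begin{proposition}\label{P:uniform}
Fix $(b,\gamma,p)$. Let $L>0$ be arbitrary, and let $u$ be a combination of $\cos(k\pi x/L)$, $0\le k<n$, on $[0,L]$, extended by zero. Then, uniformly in $L$ and $u$,
\[
\|Q-u\|_{L^2(0,\infty)}\ge\exp\big(-(\pi+o(1))\sqrt{n/(p-1)}\big).
\]
\end{proposition}

\begin{proof}
Denote the error by $e^{-T}$. We may assume $T\to\infty$. Since $Q(x)$ is comparable to $e^{-\sqrt bx}$, the error on $(L,\infty)$ gives $L\ge(T-C)/\sqrt b$. The $2L$-periodization of $Q$ then differs from $Q$ by $O(e^{-T})$ in $L^2(0,L)$.

The Fourier transform $\hat Q(\xi)$ is a positive multiple of $|\Gamma(\frac s2+\frac{i\xi}{2\beta})|^2$. It decreases for $\xi>0$ and equals $\exp(-(\frac\pi{2\beta}+o(1))\xi)$ as $\xi\to\infty$. By Parseval's identity,
\[
Ce^{-2T}\ge\frac1{2L}\sum_{k\ge n}\hat Q(k\pi/L)^2\ge\frac1{2\pi}\int_{\pi n/L}^\infty\hat Q(\xi)^2\,d\xi .
\]
Thus $\pi n/L\ge(2\beta/\pi-o(1))T$. As $2\beta/\sqrt b=p-1$, we obtain $n\ge(p-1-o(1))T^2/\pi^2$.
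\end{proof}

\begin{Remark}
From an initial guess as in Theorem \ref{T:alg}, Algorithm \ref{alg} reaches accuracy $e^{-T}$ in $O(T)$ steps and $O(T^2\log^2T)$ operations. We assume exact arithmetic and count an elementary function evaluation as one operation. A single fast Fourier transform on an adequate uniform grid already takes on the order of $T^2\log T$ operations. The whole mapped computation thus costs no more than $O(\log T)$ uniform-grid steps.
\end{Remark}

\subsection{Radial ground states in higher dimensions}
The upper bound does not depend on having a closed formula. Let $d\ge2$, $p>1$ and $(d-2)p<d+2$. After scaling to $b=\gamma=1$, let $Q\in H^1(\R^d)$ be the positive radial solution of $\Delta Q=Q-Q^p$. We use three known facts:
\begin{itemize}
\item $Q$ is real analytic, by elliptic regularity;
\item $r^{(d-1)/2}e^rQ(r)$ tends to a limit $w_\infty>0$ as $r\to\infty$ \cite{GNN};
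\item $1-\Delta-pQ^{p-1}$ has exactly one negative eigenvalue, counted with multiplicity, and no radial kernel \cite{Kwong,CGNT}.
\end{itemize}

For $\delta>0$ let $\psi_\delta(t)=\delta t+e^{-1/\delta^2}\sinh t$. Let $Y_n$ consist of the radial functions $v\circ\psi_\delta^{-1}$ with $v\in\cT_n$, extended continuously beyond $\psi_\delta(\Lambda)$ by a multiple of $e^{-r}$.

\begin{theorem}\label{T:d}
Fix a sufficiently small $\delta=\delta(d,p)$, and let $\kappa<\pi^2/2$. For large $n$, the Galerkin equations in $Y_n$ have a solution $Q_n$ with $\|Q_n-Q\|_{H^1(\R^d)}\le E_n(\kappa)$. The Galerkin version of Petviashvili's iteration converges locally to $Q_n$, with radius and contraction factor independent of $n$.
\end{theorem}

\begin{proof}
Put $\nu=(d-1)/2$. The function $w=r^\nu e^rQ$ solves
\[
w''-2w'=F(r,w):=\nu(\nu-1)r^{-2}w-r^{-\nu(p-1)}e^{-(p-1)r}w^p .
\]
The homogeneous solutions are $1$ and $e^{2r}$, and $w\to w_\infty$. Hence
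\[
w(r)=w_\infty+\frac12\int_0^\infty(1-e^{-2\tau})F(r+\tau,w(r+\tau))\,d\tau .
\]
For complex $w$ with $|w-w_\infty|\le w_\infty/2$, both $F$ and $\partial_wF$ are $O((\Re r)^{-2})$. For large $R$, the right side is therefore a contraction on holomorphic functions from $\{\Re r>R-1\}$ into this disc. It is also a contraction on continuous functions from $(R-1,\infty)$ into the disc, so the fixed point extends $w$. Thus $Q$ extends to this half-plane, with $|Q(r)|\le Ce^{-\Re r}$.

For small $\delta$, the even function $Q$ also extends to a neighborhood of the rectangle $|\Re r|\le R+1$, $|\Im r|\le2\delta$. Let $|\Im t|<\pi/2$. If $|\Re t|\le R/\delta$, then $\psi_\delta(t)$ lies in this rectangle, because $e^{-1/\delta^2}\cosh(R/\delta)=o(\delta)$. If $\Re t\ge R/\delta$, then
\[
\Re\psi_\delta(t)\ge R+e^{-1/\delta^2}\sinh(\Re t)\cos(\Im t).
\]
So Lemma \ref{L:approx} applies to $Q\circ\psi_\delta$. The change of variable and the radial weight cost only powers of $n$. Consequently $\|Q-P_nQ\|_{H^1}\le E_n(\kappa')$ for every $\kappa'<\pi^2/2$ and large $n$, where $P_n$ is the $H^1$-orthogonal projection onto $Y_n$.

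Let $\Phi$ be the continuous Petviashvili map, defined as before with $G(u)=(1-\Delta)^{-1}(|u|^{p-1}u)$ and the $H^1$ inner product. By the Sobolev embedding it is $C^1$ near $Q$ in $H^1_{\rm rad}$. Moreover $\Phi'(Q)=K-p\Pi$, where $K=(1-\Delta)^{-1}pQ^{p-1}$ is compact and positive. By the third fact, all radial eigenvalues of $K$ other than the simple eigenvalue $p$ are below $1$. Hence $\Phi$ has a Lipschitz constant $\vartheta<1$ on a ball about $Q$.

The Galerkin iteration is $P_n\Phi$. For large $n$ it is a contraction of the same ball, and its fixed point satisfies $\|Q_n-Q\|_{H^1}\le(1-\vartheta)^{-1}\|Q-P_nQ\|_{H^1}$. As before, $S=1$ at the fixed point.
\end{proof}

\section{Neural network approximations}

\subsection{Operator learning with $n$ trunk functions}
A DeepONet predicts
\[
Q(x;b,\gamma,p)\approx\sum_{k=1}^n\mathsf B_k(b,\gamma,p)\,\mathsf T_k(x).
\]
Apply Theorem \ref{T:main}(ii) to the span of the trunk functions $\mathsf T_k$. Let $\kappa>\pi^2/2$, and draw $(b,p)$ from any fixed probability density on the rectangle. Then the $L^2$ and $L^\infty$ test errors on the half-line exceed $E_n(\kappa)$ with probability tending to one. This holds for arbitrary branch and trunk networks, and so for any activation, loss and optimizer. It applies equally to reduced bases and to finite elements on a fixed mesh.

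The proof exploits the singularities of $\sech^sx$ at the points $iy$, $y=\pi(j+\frac12)$. A suitable average over $s$ selects one singularity in the Mellin transform. Varying $\beta$ then moves it over a short interval of $\log y$. At accuracy $e^{-T}$, Mellin frequencies up to about $2T/\pi$ are visible, and these short intervals cover a range of length about $\log T$. A time--frequency count in the spirit of Landau \cite{Lan} then yields $\frac2{\pi^2}T\log T$ dimensions.

\subsection{Two auxiliary estimates}
The first estimate is a form of the Remez inequality. It removes the dependence on the size of $\cP$.

\begin{lemma}\label{L:remez}
Given $\mu,\eta\in(0,1)$ and $R\ge1$, there is $\delta\in(0,1)$ such that the following holds for large $T$. Let $f$ be an entire function with values in a Hilbert space, with $\|f(z)\|\le Te^{\delta T|z|}$. If $\|f\|\le\varepsilon$ on a compact set $E\subset[-R,R]$ of measure at least $\mu$, then
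\[
\|f(z)\|\le e^{\eta T}(\varepsilon+e^{-T})\qquad\text{for }|z|\le R .
\]
\end{lemma}

\begin{proof}
Choose $\alpha\in(0,1)$ with $\alpha\log(4eR/\mu)\le\eta/2$. Set $D=\lfloor\alpha T\rfloor$ and $\delta=e^{-3/\alpha}/R$, and let $P$ be the Taylor polynomial of $f$ of degree $D$. Cauchy's estimate on $|z|=1/\delta$ gives
\[
\|f(z)-P(z)\|\le2Te^T(\delta R)^{D+1}\le e^{-T}\qquad\text{for }|z|\le R .
\]
Choose $z_0,\dots,z_D\in E$ with $|z_i-z_j|\ge|i-j|\mu/D$. Lagrange interpolation bounds $\|P(z)\|$ on $|z|\le R$ by $\varepsilon+e^{-T}$ times
\[
\sum_{i=0}^D\frac{(2RD/\mu)^D}{i!\,(D-i)!}\le\Big(\frac{4eR}\mu\Big)^D\le e^{\eta T/2}.\qedhere
\]
\end{proof}

We will continue the profiles to negative $s$, where their exponential series converges absolutely. For $s$ in the disc $|s+3|\le\frac52$, define
\begin{equation}\label{HZ}
H_s(x)=\sum_{k\ge6}(-1)^k\frac{\Gamma(s+k)}{k!}e^{-(s+2k)x}.
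\end{equation}
The coefficients are holomorphic and $O(k^{-3/2})$ on this disc. For real $s\in J:=[-5,-1]$, define also
\[
Z_s(\omega)=\sum_{k\ge6}(-1)^k\frac{\Gamma(s+k)}{k!}(s+2k)^{-\frac12-i\omega}.
\]
This function is bounded on $J\times\R$. Termwise integration gives
\begin{equation}\label{mellin}
\int_0^\infty H_s(\beta x)\,x^{-\frac12+i\omega}\,dx
=\beta^{-\frac12-i\omega}\,\Gamma(\tfrac12+i\omega)\,Z_s(\omega).
\end{equation}

Fix $\varphi\in C_c^\infty(-5,-1)$ with $\sum_{k\in\mathbb Z}\varphi(s+2k)=1$, and put
\[
a_y(s,\omega)=\sqrt{\frac y{2\pi}}\;\varphi(s)\,e^{iys}\Big(\frac\omega{2y}\Big)^{1-s},\qquad
\Theta(\omega)=e^{i(\omega-\omega\log\omega+\pi/4)} .
\]
The second estimate selects a singularity. It is proved in the Appendix.

\begin{lemma}\label{L:key}
Fix $0<\eta<1/4$. As $\Omega\to\infty$,
\[
\int_Ja_y(s,\omega)Z_s(\omega)\,ds=\Theta(\omega)\,y^{i\omega}+o(1),
\]
uniformly for $\omega\in[\eta\Omega,\Omega]$ and $y\in\pi(\mathbb Z+\frac12)\cap[\Omega^\eta,\Omega^{1-\eta}]$.
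\end{lemma}

\subsection{Proof of Theorem \ref{T:main}(ii)}
Put $T=\kappa n/\log n$ and $q_s=\sech^s$, and fix $0<\eta<1/4$. Suppose that the measure in (ii) stays bounded away from zero along a subsequence. We work along this subsequence and complexify all spaces. Constants may depend on $\eta$, but not on $n$.

The amplitude $A$ is bounded below on $\cP$, and $(b,p)\mapsto(s,\beta)$ is a diffeomorphism into some rectangle $[s_0,s_1]\times[\beta_0,\beta_1]$ with $s_0,\beta_0>0$. By Fubini's theorem there are a fixed $\mu\in(0,1)$ and compact sets $\mathcal B=\mathcal B_n\subset[\beta_0,\beta_1]$, of measure at least $\mu$, with the following property. For each $\beta\in\mathcal B$,
\begin{equation}\label{start}
\dist_{L^2(0,n)}(q_s(\beta\,\cdot),V_n)\le Ce^{-T}
\end{equation}
on a compact set of $s\in[s_0,s_1]$ of measure at least $\mu$.

\medskip
\emph{Step 1: continuation in $s$.} We construct a space $V\subset L^2(0,\infty)$ such that
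\begin{equation}\label{step1}
\dim V\le n+CT,\qquad \dist(H_s(\beta\,\cdot),V)\le Ce^{-(1-2\eta)T}\quad(s\in J,\ \beta\in\mathcal B).
\end{equation}

Take $\delta$ from Lemma \ref{L:remez} with $R=\max(6,s_1)$, and put $X=\delta T/(1+\beta_1)$. Then $X\le T\le n$ for large $n$. Since $0\le\log\cosh(\beta x)\le\beta x$, the map $s\mapsto q_s(\beta\,\cdot)\in L^2(0,X)$ is entire, with norm at most $Te^{\delta T|s|}$. Apply the lemma to its projection onto the orthogonal complement of $V_n|_{(0,X)}$. From \eqref{start} we get
\begin{equation}\label{disc}
\dist_{L^2(0,X)}(q_s(\beta\,\cdot),V_n)\le e^{-(1-2\eta)T}\qquad(|s|\le6,\ \beta\in\mathcal B).
\end{equation}

The binomial expansion of $q_s(x)=2^se^{-sx}(1+e^{-2x})^{-s}$ gives
\[
H_s(x)=2^{-s}\Gamma(s)q_s(x)-\sum_{k=0}^5(-1)^k\frac{\Gamma(s+k)}{k!}e^{-(s+2k)x}.
\]
The circle $|s+3|=\frac52$ contains no integers, so all the coefficients are bounded on it. After replacing $x$ by $\beta x$, the six exponentials are approximated on $[0,X]$ to within $e^{-2T}$ by their Taylor polynomials of degree $CT$. Let $V'$ be the sum of $V_n|_{(0,X)}$ and the polynomials of this degree. By \eqref{disc},
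\[
\dist_{L^2(0,X)}(H_s(\beta\,\cdot),V')\le Ce^{-(1-2\eta)T}
\]
on the circle. The maximum principle, applied to the projection of $H_s(\beta\,\cdot)$ onto $V'^\perp$, extends this bound to $s\in J$.

Next consider $(X,\infty)$, with $s\in J$. The number $\lambda_1=7\beta_0+2T/X$ does not depend on $n$. The terms of $H_s(\beta\,\cdot)$ with $(s+2k)\beta>\lambda_1$ contribute $O(e^{-2T})$ in $L^2(X,\infty)$. The other terms are boundedly many multiples of exponentials
\[
e^{-\lambda x}=\sum_{l\ge0}(\lambda_1-\lambda)^l\,\frac{x^le^{-\lambda_1x}}{l!},\qquad 7\beta_0\le\lambda\le\lambda_1 .
\]
As $\|x^le^{-\lambda_1x}/l!\|_{L^2(0,\infty)}\le C\lambda_1^{-l}$, this series converges geometrically, uniformly in $\lambda$. Hence $V''=\operatorname{span}\{x^le^{-\lambda_1x}:l\le CT\}\subset L^2(X,\infty)$ approximates $H_s(\beta\,\cdot)$ to within $Ce^{-2T}$. The space $V=V'\oplus V''$ satisfies \eqref{step1}.

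\medskip
\emph{Step 2: the Mellin transform.} Put
\[
\Omega=\frac2\pi(1-4\eta)T,\qquad \mathcal H=L^2(\{\eta\Omega\le|\omega|\le\Omega\}).
\]
Define $U:L^2(0,\infty)\to\mathcal H$ by
\[
Uf(\omega)=\frac1{\Gamma(\frac12+i\omega)}\int_0^\infty f(x)\,x^{-\frac12+i\omega}\,dx .
\]
By Plancherel's theorem and $|\Gamma(\frac12+i\omega)|^2=\pi/\cosh(\pi\omega)$, we have $\|U\|\le Ce^{\pi\Omega/2}=Ce^{(1-4\eta)T}$. Set $Y=UV$. Then \eqref{mellin} and \eqref{step1} give
\begin{equation}\label{step2}
\dist_{\mathcal H}(e^{-i\omega\tau}Z_s,Y)\le Ce^{-2\eta T}\qquad(s\in J,\ \tau\in\log\mathcal B).
\end{equation}

\medskip
\emph{Step 3: continuation in $\beta$.} For each $0<\ell<1$, some interval $[\tau_0-\ell,\tau_0+\ell]$ meets $\log\mathcal B$ in measure at least $\mu'\ell$. This follows from the pigeonhole principle, with $\mu'\in(0,1)$ independent of $\ell$ and $n$. Let $\ell$ be the constant $\delta$ of Lemma \ref{L:remez} for $\mu'$, $\eta$ and $R=1$.

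The function $z\mapsto e^{-i\omega(\tau_0+\ell z)}Z_s\in\mathcal H$ is entire, with norm at most $C\sqrt\Omega\,e^{\ell\Omega|z|}\le Te^{\ell T|z|}$. Apply the lemma to its projection onto $Y^\perp$. With \eqref{step2} this yields
\begin{equation}\label{step3}
\dist_{\mathcal H}(e^{-i\omega(\tau_0+\tau)}Z_s,Y)\le Ce^{-\eta T}\qquad(s\in J,\ |\tau|\le\ell).
\end{equation}

\medskip
\emph{Step 4: synthesis of plane waves.} Let $t\in I:=[2\eta\log\Omega,(1-2\eta)\log\Omega]$. For large $n$ there is a $y$ as in Lemma \ref{L:key} with $|\log y-t|\le\ell/2$.

Fix $\zeta\in C_c^\infty(\eta/2,2)$ equal to $1$ on $[\eta,1]$. Since $2\le1-s\le6$, the $l$-th $\omega$-derivative of $\zeta(\omega/\Omega)a_y(s,\omega)$ is $O(\Omega^{6-l})$. Fourier inversion gives
\[
\zeta(\omega/\Omega)a_y(s,\omega)=\int_\R w_y(s,\tau)e^{-i\omega\tau}\,d\tau,\qquad
|w_y(s,\tau)|\le C_l\,\Omega^7(1+\Omega|\tau|)^{-l}
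\]
for every $l$. Consider
\[
f_t(\omega)=\int_J\int_{|\tau|\le\ell/2}w_y(s,\tau)\,e^{-i\omega(\tau_0+\tau+\log y-t)}Z_s(\omega)\,d\tau\,ds .
\]
By \eqref{step3}, $\dist_{\mathcal H}(f_t,Y)\le C\Omega^7e^{-\eta T}=o(1)$. Extending the inner integral to $\R$ changes $f_t$ uniformly by $o(1)$. Lemma \ref{L:key} therefore shows that
\[
f_t(\omega)=e_t(\omega)+o(1),\qquad
e_t(\omega):=\mathbf 1_{[\eta\Omega,\Omega]}(\omega)\,\Theta(\omega)\,e^{i\omega(t-\tau_0)},
\]
uniformly for $t\in I$ and $\eta\Omega\le|\omega|\le\Omega$. Thus
\begin{equation}\label{step4}
\dist_{\mathcal H}(e_t,Y)=o(1)\,\|e_t\|_{\mathcal H}\qquad\text{uniformly for }t\in I .
\end{equation}
Since $Z_s(-\omega)=\overline{Z_s(\omega)}$, replacing $w_y$ by $\overline{w_y}$ proves the same estimate for $e_t^-(\omega):=\overline{e_t(-\omega)}$.

\medskip
\emph{Step 5: counting.} Let $t$ run through $I\cap\frac{2\pi}{(1-\eta)\Omega}\mathbb Z$. The functions $e_t$ and $e_t^-$ are then mutually orthogonal, and their number is
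\[
\mathcal N=\frac{(1-\eta)(1-4\eta)}\pi\,\Omega\log\Omega+O(1).
\]
For any orthonormal system, the squared norms of its projections onto $Y$ sum to at most $\dim Y$. By \eqref{step4} and \eqref{step1},
\[
n+CT\ge\dim Y\ge(1-o(1))\,\mathcal N=(1-o(1))(1-\eta)(1-4\eta)^2\,\frac2{\pi^2}\,T\log T .
\]
Now $T=o(n)$ and $T\log T=(\kappa+o(1))n$. Hence $1\ge(1-\eta)(1-4\eta)^2\,2\kappa/\pi^2$. For small $\eta$ this contradicts $\kappa>\pi^2/2$. \qed

\begin{Remark}\label{R:one}
It is necessary that both $b$ and $p$ vary. If one of them is fixed, as $b$ is in the DeepONet experiments of \cite{HRW}, then $s$ is either constant or a constant multiple of $1/\beta$. In both cases
\[
Q/A=2^se^{-s\beta x}(1+e^{-2\beta x})^{-s}
\]
is a holomorphic $H^1$-valued function of $\beta$ in $\Re\beta>0$. Expanding it in powers of $(\beta-\sqrt{\beta_0\beta_1})/(\beta+\sqrt{\beta_0\beta_1})$ gives geometric decay:
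\[
\limsup_{n\to\infty}d_n^{1/n}\le\frac{\sqrt{\beta_1}-\sqrt{\beta_0}}{\sqrt{\beta_1}+\sqrt{\beta_0}}<1 .
\]
In particular, a network whose trunk receives $\sqrt b\,x$ in place of $x$ is not subject to Theorem \ref{T:main}(ii).
\end{Remark}

\section{Conclusions and discussion}

For the full solution map $(b,\gamma,p)\mapsto Q$, the comparison between classical and learned bases has an exact asymptotic answer. Accuracy $e^{-T}$ requires $(\frac2{\pi^2}+o(1))T\log T$ basis functions, and a mapped cosine basis achieves this without training. The uniform-grid Petviashvili scheme needs at least a constant times $T^2$ unknowns. The mapped scheme removes this loss while keeping fast transforms and, up to an arbitrarily small increase, the contraction factor $(p+1)/(3p-1)$ of the continuous iteration.

The results are asymptotic and concern the half-line, rather than a fixed truncation of it. The convergence of the iteration is local. The lower bound does not cover trial spaces that change with the parameters, such as those of single-instance PINNs or the rescaled trunk of Remark \ref{R:one}. In dimensions $d\ge2$ we have proved only the upper bound, for fixed parameters and exact Galerkin integrals. It would be interesting to know whether $\pi^2/2$ is also the optimal constant for families of ground states in those dimensions.

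\appendix
\section{Selection of a singularity by averaging over the power}

We prove Lemma \ref{L:key}. Put
\[
\lambda_0=\omega/y,\qquad \rho=\Omega^{-\eta/2},\qquad \phi(\lambda)=y\lambda-\omega\log\lambda .
\]
Then $\eta\Omega^\eta\le\lambda_0\le\Omega$. In particular $\rho\lambda_0\to\infty$ and $\rho^2\omega\to\infty$, while $(y\rho)^{-1}\le\rho$.

In the $k$-th term of $Z_s$, substitute $\lambda=s+2k$. Since $y\in\pi(\mathbb Z+\frac12)$, we have $(-1)^ke^{iys}=e^{iy\lambda}$. Therefore
\begin{equation}\label{A1}
\int_Ja_yZ_s\,ds=\sqrt{\frac y{2\pi}}\int_7^\infty g(\lambda)\lambda^{-1/2}e^{i\phi(\lambda)}\,d\lambda,
\end{equation}
where
\[
g(\lambda)=\sum_{k\ge6}\varphi(\lambda-2k)F(\lambda,\lambda-2k),\qquad
F(\lambda,s)=\Big(\frac{\lambda_0}2\Big)^{1-s}\frac{\Gamma(\frac{\lambda+s}2)}{\Gamma(\frac{\lambda-s}2+1)} .
\]
Fix $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\chi(\lambda)=\chi_0((\lambda-\lambda_0)/(\rho\lambda_0))$. We split
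\[
g=(1-\chi)g+\chi\,(g-1)+\chi .
\]

\emph{The part away from $\lambda_0$.} The function $g$ is smooth on $\R$ and vanishes for $\lambda\le7$. Its $k$-th term is $\varphi(s)(\lambda_0/2)^{1-s}\Gamma(s+k)/k!$ with $s=\lambda-2k$. Cauchy's estimate on circles of radius $1/4$, applied to the factor multiplying $\varphi$, shows that each derivative of $g$ is $O(\Omega^7\lambda^{-7/4})$. The derivatives of $\chi$ are bounded.

On the support of $1-\chi$ we have $|\lambda-\lambda_0|\ge\rho\lambda_0\ge1$. There the function
\[
\frac1{\phi'(\lambda)}=\frac1y\Big(1+\frac{\lambda_0}{\lambda-\lambda_0}\Big)
\]
and each of its derivatives are $O((y\rho)^{-1})=O(\rho)$. After $l$ integrations by parts, the contribution of $(1-\chi)g$ to \eqref{A1} is $O(\Omega^8\rho^l)$. This is $o(1)$ for large fixed $l$.

\emph{The correction near $\lambda_0$.} Stirling's formula gives
\[
F(\lambda,s)=(\lambda/\lambda_0)^{s-1}\big(1+O(1/\lambda)\big),
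\]
uniformly for bounded complex $s$ and large $\lambda$ in a sector about the positive axis. The expansion may therefore be differentiated. For $\lambda\in\operatorname{supp}\chi$, $s\in J$ and $l\le2$, it yields
\[
\partial_s^l(F-1)=O(\rho),\qquad \partial_\lambda\partial_s^lF=O(1/\lambda_0).
\]
For such $\lambda$ the restriction $k\ge6$ is vacuous. The partition of unity and Poisson summation give
\[
g(\lambda)-1=\sum_{m\in\mathbb Z}g_m(\lambda)e^{i\pi m\lambda},\qquad
g_m(\lambda)=\frac12\int_J\varphi(s)\big(F(\lambda,s)-1\big)e^{-i\pi ms}\,ds .
\]
Two integrations by parts in $s$ show that $|g_m|\le C\rho/(1+m^2)$ and $|g_m'|\le C\lambda_0^{-1}/(1+m^2)$. The support of $\chi$ has length $O(\rho\lambda_0)$, so
\[
\int\big|(\chi g_m\lambda^{-1/2})'\big|\,d\lambda\le\frac{C\rho\,\lambda_0^{-1/2}}{1+m^2}.
\]

We use van der Corput's lemma \cite[Ch.~VIII, \S1]{Stein}: if $\Psi$ is real and $\Psi''\ge M>0$ on an interval containing the support of $f\in C_c^1$, then $|\int fe^{i\Psi}|\le CM^{-1/2}\int|f'|$. For every $m$, the phase $\phi(\lambda)+\pi m\lambda$ has second derivative $\omega/\lambda^2\ge\omega/(4\lambda_0^2)$ on $|\lambda-\lambda_0|\le2\rho\lambda_0$. Summing over $m$, we bound the contribution of $\chi\,(g-1)$ to \eqref{A1} by
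\[
C\sqrt y\;\frac{\lambda_0}{\sqrt\omega}\;\rho\,\lambda_0^{-1/2}=C\rho=o(1).
\]

\emph{The main term.} With $\lambda=\lambda_0(1+\rho\xi)$,
\[
\phi(\lambda)=\phi(\lambda_0)+\rho^2\omega\;\frac{\rho\xi-\log(1+\rho\xi)}{\rho^2}.
\]
The last quotient tends to $\xi^2/2$ in $C^\infty[-2,2]$. Its only critical point is $\xi=0$, where it vanishes and has second derivative $1$. Stationary phase, with large parameter $\rho^2\omega$, gives
\[
\int\chi(\lambda)\lambda^{-1/2}e^{i\phi(\lambda)}\,d\lambda
=\sqrt{\frac{2\pi\lambda_0}\omega}\;e^{i\phi(\lambda_0)+i\pi/4}\,(1+o(1)).
\]
Finally, $\lambda_0/\omega=1/y$ and $\phi(\lambda_0)=\omega-\omega\log\omega+\omega\log y$. Substituting into \eqref{A1} gives $\Theta(\omega)y^{i\omega}+o(1)$. All the estimates are uniform in $\omega$ and $y$. \qed

\end{document}
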